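\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\univ}{univ}
\DeclareMathOperator{\red}{red}
\newcommand{\cqg}{\mathrm{CQG}}
\newcommand{\cstarqg}{\mathrm{C}^*\mathrm{QG}}
\newcommand{\cstar}{\mathrm{C}^*}
\newcommand{\wstar}{\mathrm{W}^*}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tp}{\circledast}

\title{The presentability rank of the category of compact quantum groups}
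\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category of $C^*$-algebraic compact quantum groups, previously known to satisfy the hypotheses of the special adjoint functor theorem, is locally $\aleph_1$-presentable, and that $\aleph_1$ cannot be lowered. Its $\aleph_1$-presentable objects are the separable ones. The finitely presentable objects are characterized by a compactness condition on the norm, and property (T) supplies examples that are not universal. We also show that universal compact quantum groups are monadic over compact quantum spaces, over locally compact quantum spaces and over quantum collections, and that all three statements fail if arbitrary completions are allowed.
\end{abstract}

\noindent{\em Keywords: compact quantum group, CQG algebra, locally presentable category, exotic completion, property (T), monadic functor}

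\tableofcontents

\section*{Introduction}

A compact quantum group in the sense of Woronowicz \cite{Wor87,Wor98} has one algebra of representative functions, but it may have many algebras of continuous functions. There is a universal completion, a reduced one, and often a large supply of exotic completions in between \cite{BMT01,KS12,BG13}. The subject therefore comes with two categories: the category $\cqg$ of CQG algebras, and the category $\cstarqg$ of their $C^*$-algebraic counterparts. In both, arrows are maps of function algebras.

Chirvasitu proved in \cite{Chi15} that $\cqg$ is locally finitely presentable. For $\cstarqg$ he obtained a weaker conclusion, called SAFT: the category is cocomplete and co-wellpowered, and has a generating set. As he points out, the algebraic proof does not transfer, because it requires tensor products to commute with directed colimits. Our purpose is to find the optimal form of the $C^*$-algebraic theorem. It turns out to be the following.

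\begin{quote}\em
For a regular cardinal $\kappa$, the category $\cstarqg$ is locally $\kappa$-presentable if and only if $\kappa$ is uncountable. In that case its $\kappa$-presentable objects are exactly those having a dense subset of cardinality less than $\kappa$.
\end{quote}

Several neighboring categories have been studied from this angle. Unital $C^*$-algebras form a locally $\aleph_1$-presentable category. Chirvasitu and Ko \cite{CK22} show that it is not locally $\aleph_0$-generated with respect to embeddings, and that von Neumann algebras do not form a locally presentable category at all. Further operator algebraic categories are treated in \cite{CT25}. There are presentability and comonadicity results for actions of a fixed quantum group in \cite{Chi24}, and the categorical theory of ordinary Hopf algebras is developed in \cite{Por11}. For $\cstarqg$ itself we know of no improvement on \cite{Chi15}.

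The comparison with plain $C^*$-algebras is of little help in predicting the answer. Commutative unital $C^*$-algebras do not form a locally finitely presentable category, yet commutative compact quantum groups do \cite[\S2]{Chi15}. We will see, moreover, that $\cstarqg$ \emph{is} locally $\aleph_0$-generated with respect to embeddings, and that it has many finitely presentable objects. The obstruction at $\aleph_0$ comes entirely from the multiplicity of completions.

Here is an outline. Section~\ref{se.prel} collects background and introduces quantum seminorms.

Section~\ref{se.pres} proves the positive half of the statement above (Theorem~\ref{th.pres}). The key step is that passing to the dense CQG algebra commutes with directed colimits, even when the connecting maps are not injective. This removes the minimal tensor product from the problem.

Section~\ref{se.not} proves the negative half in two ways (Theorem~\ref{th.not}). Many familiar objects, including $C^*_r(F_2)$ and the reduced free unitary quantum groups, cannot be built from finitely presentable objects by any iteration of colimits. In addition, sequential colimits do not commute with binary products.

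Section~\ref{se.fp} describes the finitely presentable objects (Theorem~\ref{th.fp}). They generate a locally finitely presentable category of compact quantum groups which is strictly larger than $\cqg$.

Section~\ref{se.mon} concerns the compact quantum groups freely generated by quantum spaces, constructed in \cite[\S4.2]{Chi15}. The corresponding adjunctions are monadic for universal compact quantum groups, but not for arbitrary ones (Theorem~\ref{th.mon}).

\section{Preliminaries}\label{se.prel}

Algebras and their morphisms are complex and unital unless stated otherwise. Between $C^*$-algebras, $\otimes$ is the minimal tensor product, and $\cstar$ is the category of unital $C^*$-algebras. Section numbers in \cite{Chi15} refer to the arXiv version.

\subsection{Compact quantum groups and CQG algebras}

An object of $\cstarqg$ is a unital $C^*$-algebra $A$ with a coassociative morphism $\Delta:A\to A\otimes A$ such that $\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes 1)$ have dense span. Arrows are the $C^*$-morphisms that intertwine the comultiplications. An \emph{embedding} is an injective arrow.

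A \emph{coefficient matrix} is a matrix $u$ with $\Delta(u_{ab})=\sum_c u_{ac}\otimes u_{cb}$. A \emph{CQG algebra} is a Hopf $*$-algebra spanned by entries of unitary coefficient matrices, and $\cqg$ is the category of these and their Hopf $*$-morphisms. A CQG algebra is the direct sum of its simple subcoalgebras $D$, and its antipode satisfies $S(D)=D^*$. Hence every $*$-closed subcoalgebra generates a CQG subalgebra.

\begin{remark}
The definition admits the zero algebra as an object of $\cstarqg$, and it must be admitted if the category is to be cocomplete. Indeed, the canonical map $C^*(F_2)\to C^*_r(F_2)$ and the map $x\mapsto\varepsilon(x)1$ cannot be coequalized in a non-zero algebra, as $F_2$ is not amenable. The object $0$ is terminal and maps to no other object.
\end{remark}

We use the following standard facts. See \cite{Wor98,BMT01} for (P1)--(P3), \cite[\S\S2--3]{Chi15} and \cite{Wan95} for (P4), and \cite{VDW96} or \cite[\S1.2]{Chi15} for (P5).

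\begin{itemize}
\item[(P1)] Every non-zero $A\in\cstarqg$ has a unique dense Hopf $*$-subalgebra $\alg(A)$. It is a CQG algebra, and arrows between non-zero objects restrict to arrows of $\cqg$.

\item[(P2)] The Haar state $h$ of $A\neq0$ is faithful on $\alg(A)$. Distinct simple subcoalgebras are orthogonal for both $h(x^*y)$ and $h(yx^*)$. If $u\in M_n(A)$ is a unitary coefficient matrix, then $(h(u_{ab}))_{a,b}$ is the orthogonal projection onto
\[
\mathrm{Fix}(u)=\{\xi\in\CC^n: u(\xi\otimes1)=\xi\otimes1\}.
\]

\item[(P3)] A CQG algebra $H$ has an enveloping $C^*$-algebra $\univ(H)$, and a completion $\red(H)$ in the GNS representation of $h$. Both are objects of $\cstarqg$ with dense CQG algebra $H$, and $h$ is faithful on $\red(H)$. For $A\ne0$ there is a canonical arrow $A\to\red(\alg A)$, and $\cstarqg(\univ H,A)=\cqg(H,\alg A)$.

\item[(P4)] Both categories are cocomplete. Colimits in $\cqg$ are those of the underlying $*$-algebras, and colimits in $\cstarqg$ are those of the underlying $C^*$-algebras.

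\item[(P5)] For positive $Q\in GL_n(\CC)$, let $A_u(Q)$ be the $*$-algebra generated by the entries of an $n\times n$ matrix $u$, subject to the unitarity of $u$ and $Q^{1/2}\overline uQ^{-1/2}$. It is a CQG algebra, and every finitely generated CQG algebra is a quotient of some $A_u(Q)$.
\end{itemize}

By (P3), the functor $\univ$ is fully faithful. It has a right adjoint, which is $\alg$ on non-zero objects and sends $0$ to the terminal CQG algebra $\CC$. Objects of the form $\univ(H)$ are called \emph{universal}.

For a directed diagram $(B_j)$ we write $\iota_{ji}:B_i\to B_j$ for the connecting maps and $\iota_i$ for the maps to the colimit. In $\cstarqg$, the images of the $\iota_i$ have dense union, and
\begin{equation}\label{eq.norm}
\|\iota_i(x)\|=\inf_{j\ge i}\|\iota_{ji}(x)\|.
\end{equation}
In particular, a directed colimit of non-zero objects is non-zero.

\subsection{Quantum seminorms}

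Let $H$ be a CQG algebra. For a $C^*$-seminorm $\nu$ on $H$, let $H_\nu$ be the separated completion. We need a slight extension of the quantum group norms of \cite[\S7]{KS12}.

\begin{definition}
A $C^*$-seminorm $\nu$, possibly zero, is a \emph{quantum seminorm} if $\Delta$ induces a morphism $H_\nu\to H_\nu\otimes H_\nu$.
\end{definition}

In that case $H_\nu\in\cstarqg$, and if $\nu\neq0$ then $\alg(H_\nu)$ is the image of $H$. For $B\ne0$, every $g\in\cqg(H,\alg B)$ gives a quantum seminorm $\|g(\cdot)\|$, because $\otimes$ preserves inclusions. Furthermore,
\begin{equation}\label{eq.hom}
\cstarqg(H_\nu,B)=\{g\in\cqg(H,\alg B):\ \|g(\cdot)\|\le\nu\}.
\end{equation}
By (P4) and \eqref{eq.norm}, the infimum $\nu$ of a decreasing net $(\nu_j)$ of quantum seminorms is a quantum seminorm, and $H_\nu=\varinjlim H_{\nu_j}$.

Representations of $H$ are $*$-representations on non-zero Hilbert spaces. We write $\pi\preceq\nu$ if $\|\pi(\cdot)\|\le\nu$, and $\pi\preceq\sigma$ if $\|\pi(\cdot)\|\le\|\sigma(\cdot)\|$. The GNS representation of $h$ is denoted by $\lambda$, and $\pi$ is \emph{tempered} if $\pi\preceq\lambda$. The letter $\omega$ stands for a faithful representation of $\univ(H)$. Finally, put $\pi\tp\sigma=(\pi\otimes\sigma)\Delta$. For a group algebra this is the usual tensor product of unitary representations.

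The next lemma is standard; part (c) is Fell absorption.

\begin{lemma}\label{le.tensor}
Let $H$ be a CQG algebra.
\begin{enumerate}
\item If $\pi\preceq\pi'$ and $\sigma\preceq\sigma'$, then $\pi\tp\sigma\preceq\pi'\tp\sigma'$.
\item For a class $\cR$ of representations, the seminorm $\nu=\sup_{\pi\in\cR}\|\pi(\cdot)\|$ is quantum if and only if $\pi\tp\sigma\preceq\nu$ for all $\pi,\sigma\in\cR$.
\item For every $\pi$, both $\pi\tp\lambda$ and $\lambda\tp\pi$ induce the same norm as $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the functoriality of $\otimes$. Part (b) holds because the norm of $H_\nu\otimes H_\nu$ is the supremum over the representations $\pi\otimes\sigma$ with $\pi,\sigma\in\cR$.

For (c), the slice map $\id\otimes h$ is faithful on $\overline{\pi(H)}\otimes\red(H)$, and it sends $(\pi\tp\lambda)(x)$ to $h(x)1$. So $h$ extends to a faithful state on the closure of $(\pi\tp\lambda)(H)$, and that closure is $\red(H)$. The other case is symmetric.
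\end{proof}

\subsection{Kazhdan projections}

Two facts about unitary representations of a discrete group $\Gamma$ will be needed.

\begin{itemize}
\item[(K1)] If $\Gamma$ has property (T) and $\tau$ is irreducible and finite-dimensional, there is a central projection $p_\tau\in C^*(\Gamma)$ acting in every representation as the projection onto the $\tau$-isotypic subspace (\cite{Wan75}; see \cite[\S17.2]{BO08}). For trivial $\tau$ we write $p_\Gamma$.

\item[(K2)] Every invariant vector of $\rho\tp\sigma$ lies in $\rho_{\mathrm{fin}}\tp\sigma$, where $\rho_{\mathrm{fin}}$ is the closed span of the finite-dimensional subrepresentations of $\rho$.
\end{itemize}

To see (K2), view the vector as a Hilbert--Schmidt intertwiner $T:\overline\sigma\to\rho$ and consider the eigenspaces of $TT^*$; compare \cite[A.1.12]{BHV08}.

\subsection{Locally presentable categories}

Our reference is \cite{AR94}. Throughout, $\kappa$ is an infinite regular cardinal. A poset is \emph{$\kappa$-directed} if its subsets of cardinality less than $\kappa$ have upper bounds. An object $X$ of a category $\mathcal C$ is \emph{$\kappa$-presentable} if $\mathcal C(X,-)$ preserves $\kappa$-directed colimits. The category is \emph{locally $\kappa$-presentable} if it is cocomplete and all objects are $\kappa$-directed colimits of members of a fixed set of $\kappa$-presentable objects. For $\kappa=\aleph_0$ one says `finitely presentable'.

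Locally presentable categories are complete and SAFT \cite[1.56, 1.58]{AR94}. In a locally finitely presentable category, directed colimits commute with finite limits \cite[1.59]{AR94}.

\section{\texorpdfstring{$\cstarqg$ is locally $\aleph_1$-presentable}{C*QG is locally aleph-1-presentable}}\label{se.pres}

We begin with the positive result.

\begin{theorem}\label{th.pres}
Let $\kappa$ be an uncountable regular cardinal. Then $\cstarqg$ is locally $\kappa$-presentable, and an object is $\kappa$-presentable if and only if it has a dense subset of cardinality less than $\kappa$.
\end{theorem}

The proof separates the algebraic part of the problem from the analytic part. What makes this possible is that a representative function whose norm tends to zero along a diagram must vanish at some stage. For diagrams of embeddings, compare \cite[3.1]{Wan95}.

\begin{proposition}\label{pr.alg}
Let $B=\varinjlim B_j$ be a directed colimit of non-zero objects of $\cstarqg$. The canonical map $\varinjlim\alg(B_j)\to\alg(B)$ is an isomorphism.
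\end{proposition}
\begin{proof}
Its image is a dense Hopf $*$-subalgebra of $B$, so it is onto by (P1).

Suppose that $x\in\alg(B_i)$ and $\iota_i(x)=0$. Write $x^*x$ as a linear combination of the entries of a unitary coefficient matrix $u\in M_n(B_i)$. The subspaces $\mathrm{Fix}(\iota_{ji}(u))\subseteq\CC^n$ increase with $j$, so they are constant for $j$ above some $j_0$. Let $h_j$ be the Haar state of $B_j$. By (P2), the number
\[
c=h_j(\iota_{ji}(x^*x))
\]
does not depend on $j\ge j_0$. Since $0\le c\le\|\iota_{ji}(x)\|^2$ for all such $j$, equation \eqref{eq.norm} gives $c=0$. As $h_{j_0}$ is faithful on $\alg(B_{j_0})$, we conclude that $\iota_{j_0i}(x)=0$.
\end{proof}

The algebraic part is handled by the argument used for $A_u(Q)$ in \cite[\S2]{Chi15}.

\begin{lemma}\label{le.algpres}
If a CQG algebra $H$ can be presented as a $*$-algebra by fewer than $\kappa$ generators and relations, then it is $\kappa$-presentable in $\cqg$. For uncountable $\kappa$, this applies whenever $\dim H<\kappa$.
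\end{lemma}
\begin{proof}
Let $K=\varinjlim K_j$ be a $\kappa$-directed colimit in $\cqg$. Two arrows $H\to K_i$ that agree in $K$ agree on all generators at some common later stage.

An arrow $f:H\to K$ lifts to a $*$-algebra map $f_i:H\to K_i$, since the generators can be lifted and the relations then hold at a common stage. Put $f_j=\iota_{ji}f_i$. The $*$-algebra maps $\Delta f_j$ and $(f_j\otimes f_j)\Delta$ agree in $K\otimes K=\varinjlim K_j\otimes K_j$, and hence they agree for some $j$. Also $\varepsilon f_j=\varepsilon f=\varepsilon$. Thus $f_j$ is a $*$-bialgebra map, and such maps preserve antipodes.

For the last claim, present $H$ by a basis, together with the linear expansions of the unit and of the products and adjoints of basis elements.
\end{proof}

The analytic part is expressed by the following condition.

\begin{definition}
A quantum seminorm $\nu$ on $H$ is \emph{$\kappa$-compact} if, for every decreasing family $(\nu_j)$ of quantum seminorms indexed by a $\kappa$-directed poset,
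\[
\inf_j\nu_j\le\nu\quad\Longrightarrow\quad\nu_j\le\nu\ \text{ for some }j.
\]
For $\kappa=\aleph_0$ we say \emph{compact}.
\end{definition}

\begin{proposition}\label{pr.crit}
Let $H$ be $\kappa$-presentable in $\cqg$, and let $\nu$ be a quantum seminorm on $H$. Then $H_\nu$ is $\kappa$-presentable in $\cstarqg$ if and only if $\nu$ is $\kappa$-compact.
\end{proposition}
\begin{proof}
A directed diagram containing $0$ is eventually $0$, and every functor preserves its colimit. So we need only consider $\kappa$-directed colimits $B=\varinjlim B_j$ of non-zero objects. For these, Proposition~\ref{pr.alg} gives a bijection
\begin{equation}\label{eq.bij}
\varinjlim_j\cqg(H,\alg B_j)\longrightarrow\cqg(H,\alg B).
\end{equation}
By \eqref{eq.hom}, the map $\varinjlim\cstarqg(H_\nu,B_j)\to\cstarqg(H_\nu,B)$ is a restriction of \eqref{eq.bij}, so it is always injective.

Suppose $\nu$ is $\kappa$-compact, and let $g:H\to\alg B$ satisfy $\|g(\cdot)\|\le\nu$. Lift $g$ to $g_i:H\to\alg B_i$. By \eqref{eq.norm}, the quantum seminorms $\|\iota_{ji}g_i(\cdot)\|$ decrease to $\|g(\cdot)\|$. One of them is therefore dominated by $\nu$, and the corresponding $\iota_{ji}g_i$ extends to $H_\nu$. This proves surjectivity.

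Conversely, suppose $H_\nu$ is $\kappa$-presentable and $\inf\nu_j\le\nu$. We may assume that no $\nu_j$ is zero. Take $B_j=H_{\nu_j}$, with canonical maps $q_j:H\to\alg B_j$ and $q:H\to\alg B$. Since $\|q(\cdot)\|\le\nu$, the map $q$ lifts to some $g:H\to\alg B_i$ with $\|g(\cdot)\|\le\nu$. It also lifts to $q_i$. The injectivity of \eqref{eq.bij} gives $q_j=\iota_{ji}g$ for some $j$, and then $\nu_j\le\nu$.
\end{proof}

\begin{lemma}\label{le.auto}
If $\kappa$ is uncountable and $\dim H<\kappa$, every quantum seminorm on $H$ is $\kappa$-compact.
\end{lemma}
\begin{proof}
We show that a decreasing $\kappa$-directed family $(\nu_j)$ attains its infimum $\mu$. Let $D$ be the $\mathbb Q(i)$-span of a basis of $H$, so that $|D|<\kappa$. Countable sets of indices are bounded, so for each $x\in D$ there is $j(x)$ with $\nu_{j(x)}(x)=\mu(x)$. If $j$ bounds all the $j(x)$, then $\nu_j=\mu$ on $D$. Seminorms are continuous on finite-dimensional spaces, so $\nu_j=\mu$ on $H$.
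\end{proof}

It remains to approximate arbitrary objects by small ones. Call $A$ \emph{$\kappa$-small} if $A=0$ or $\alg(A)$ is generated by fewer than $\kappa$ elements. The non-zero $\aleph_0$-small objects are the compact matrix quantum groups.

\begin{proposition}\label{pr.gen}
Let $\kappa\ge\aleph_0$ be regular. Every object of $\cstarqg$ is the colimit of a $\kappa$-directed diagram of embeddings between $\kappa$-small objects. The functor $\cstarqg(A,-)$ preserves $\kappa$-directed colimits of embeddings if and only if $A$ is $\kappa$-small.
\end{proposition}
\begin{proof}
The object $0$ is finitely presentable by \eqref{eq.norm}, so let $A\neq0$. The CQG subalgebras $H_j\subseteq\alg(A)$ with fewer than $\kappa$ generators form a $\kappa$-directed family with union $\alg(A)$. Their closures $A_j$ are $\kappa$-small objects with colimit $A$.

If $\cstarqg(A,-)$ preserves this colimit, then $\id_A$ factors through some $A_j$, whence $A=A_j$.

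Conversely, let $A$ be $\kappa$-small, and let $f:A\to B=\varinjlim B_j$ be an arrow to a $\kappa$-directed colimit of embeddings, which we may assume non-zero. By Proposition~\ref{pr.alg}, some $B_j$ contains the images of the generators of $\alg(A)$. Being closed, it contains $f(A)$. The factorization is unique because $B_j\to B$ is injective.
\end{proof}

In the terminology of \cite{CK22}, the category $\cstarqg$ is thus isometry-locally $\aleph_0$-generated, unlike $\cstar$.

\begin{proof}[Proof of Theorem~\ref{th.pres}]
Let $A\ne0$. Since $\kappa$ is uncountable, $A$ is $\kappa$-small exactly when $\dim\alg(A)<\kappa$, and then $A$ has a dense subset of cardinality less than $\kappa$. Conversely, the image of such a subset is dense in the GNS space of $h$. By (P2), $\alg(A)$ has a vector space basis which is orthonormal in that space, so $\dim\alg(A)<\kappa$.

The $\kappa$-small objects are $\kappa$-presentable by Lemma~\ref{le.algpres}, Proposition~\ref{pr.crit} and Lemma~\ref{le.auto}. By Proposition~\ref{pr.gen} there are no other $\kappa$-presentable objects, and every object is a $\kappa$-directed colimit of them. They form a set up to isomorphism, and $\cstarqg$ is cocomplete by (P4).
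\end{proof}

In particular we recover the SAFT theorem of \cite[\S3]{Chi15}, without having to determine the epimorphisms.

\section{\texorpdfstring{$\cstarqg$}{C*QG} is not locally finitely presentable}\label{se.not}

Let $\cP$ be the smallest full subcategory of $\cstarqg$ that contains the finitely presentable objects and is closed under colimits. If $\cstarqg$ were locally finitely presentable, $\cP$ would be all of it. Either part of the next theorem therefore shows that Theorem~\ref{th.pres} is sharp.

\begin{theorem}\label{th.not}
The category $\cstarqg$ is not locally finitely presentable. More precisely:
\begin{enumerate}
\item None of the following objects belongs to $\cP$:
\begin{itemize}
\item a non-universal object whose dense CQG algebra is the group algebra of a free group;
\item $C^*_r(\Gamma)$, for a discrete group $\Gamma$ containing $F_2$;
\item $\red(A_u(Q))$, for positive $Q\in GL_n(\CC)$ and $n\ge2$.
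\end{itemize}
\item The functor $-\times C^*(SL_3(\ZZ))$, where $\times$ is the product in $\cstarqg$, does not preserve colimits of sequences.
\end{enumerate}
\end{theorem}

\subsection{Deforming the regular representation}

A \emph{path} of representations of $H$ is a family $(\pi_t)_{t\in[0,1]}$ on a fixed Hilbert space such that $t\mapsto\pi_t(x)$ is norm continuous for every $x\in H$. It suffices to check this on algebra generators.

\begin{proposition}\label{pr.path}
Let $A\in\cP$ be non-zero, and let $(\pi_t)$ be a path of representations of $H=\alg(A)$ with $\pi_0$ tempered. Then $\pi_1$ extends to $A$.
\end{proposition}
\begin{proof}
Put $\rho_s=\pi_s\tp\omega$ and
\[
\nu_t(x)=\max\Big(\|\lambda(x)\|,\ \sup_{s\le t}\|\rho_s(x)\|\Big),\qquad t\in[0,1].
\]
For every representation $\sigma$ we have $\lambda\tp\sigma\preceq\lambda$ and $\rho_s\tp\sigma=\pi_s\tp(\omega\tp\sigma)\preceq\rho_s$. By Lemma~\ref{le.tensor}, each $\nu_t$ is a quantum norm and $\nu_0$ is the reduced norm. Since $\rho_s(x)$ is a finite sum of terms $\pi_s(x')\otimes\omega(x'')$, it is norm continuous in $s$. Hence $t\mapsto\nu_t(x)$ is continuous and non-decreasing.

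Write $B_t=H_{\nu_t}$. For $s\le t$ the canonical arrow $B_t\to B_s$ is the identity on the dense CQG algebra $H$, so it is a monomorphism. We claim that
\begin{equation}\label{eq.lift}
\cstarqg(X,B_1)\longrightarrow\cstarqg(X,B_0)
\end{equation}
is bijective for every finitely presentable $X$. Only surjectivity needs proof. Given $f:X\to B_0$, consider
\[
I=\{t\in[0,1]:\ \nu_t(f(x))\le\|x\|\text{ for all }x\in\alg(X)\}.
\]
This is the set of $t$ for which $f$ lifts to $B_t$. By continuity and monotonicity it is a closed interval $[0,t_0]$. If $t_0<1$, choose $t_n>t_0$ decreasing to $t_0$. Continuity gives $B_{t_0}=\varinjlim B_{t_n}$, so the lift $X\to B_{t_0}$ lifts further to some $B_{t_n}$. Then $t_n\in I$, a contradiction. Thus $1\in I$, as claimed.

The class of objects $X$ for which \eqref{eq.lift} is bijective is closed under colimits, so it contains $A$. The canonical arrow $A\to\red(H)=B_0$ therefore lifts to $B_1$, which means that the norm of $A$ dominates $\nu_1$. Finally, $\pi_1=\pi_1\tp\varepsilon\preceq\rho_1\preceq\nu_1$.
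\end{proof}

The paths we use for groups are well known. For free groups they come from the connectedness of the unitary group, as in \cite{Cho80}. For groups containing $F_2$ they are induced from the Pytlik--Szwarc deformation, as in \cite{BOT13}.

\begin{proof}[Proof of Theorem~\ref{th.not}(a)]
\emph{Free groups.} Let $F$ be free, and suppose $A\in\cP$ has $\alg(A)=\CC F$. The representations $g\mapsto\lambda(g)\otimes1$ and $g\mapsto1\otimes\omega(g)$ act on the same Hilbert space, whose unitary group is path connected in norm. Joining the images of each free generator gives a path from the first to the second. By Proposition~\ref{pr.path}, $\omega$ extends to $A$, so $A=C^*(F)$.

In the other two cases it suffices to find a path from $\lambda$ to a non-tempered representation.

\emph{Groups containing $F_2$.} Pytlik and Szwarc \cite{PS86} construct representations $\sigma_z$ of $F_2$ on $\ell^2(F_2)$, for $|z|<1$, with the following properties. Each $\sigma_z(w)$ is analytic in $z$, and $\sup_w\|\sigma_z(w)\|$ is bounded on compact subsets of the disk. For real $z$ the representation is unitary, $\sigma_0$ is regular, and $\langle\sigma_z(w)\delta_e,\delta_e\rangle=z^{|w|}$.

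By the Cauchy estimates there is a constant $C$ with
\[
\sup_{w\in F_2}\|\sigma_r(w)-\sigma_s(w)\|\le C|r-s|,\qquad r,s\in[0,9/10].
\]
Let $\pi_r$ be the representation of $\Gamma$ induced from $\sigma_r$, realized on $\ell^2(\Gamma/F_2,\ell^2(F_2))$ by means of fixed coset representatives. The operator $\pi_r(g)$ is a permutation of the cosets composed with a diagonal operator with entries $\sigma_r(w)$. Neither the permutation nor the elements $w$ depend on $r$. Hence $\|\pi_r(g)-\pi_s(g)\|\le C|r-s|$, and $\pi_0$ is the regular representation of $\Gamma$.

Let $m\in\CC F_2$ be the average of the two generators and their inverses. Its reduced norm is $\sqrt3/2$ \cite{Kes59}. The restriction of $\pi_{9/10}$ to $F_2$ contains $\sigma_{9/10}$, so $\|\pi_{9/10}(m)\|\ge9/10>\sqrt3/2$. Thus $\pi_{9/10}$ is not tempered.

\emph{Free unitary quantum groups.} For any unitary $z$ on the space of $\lambda$, the assignment $\pi_z(u_{ab})=z\lambda(u_{ab})$ respects the relations in (P5). Joining $z$ to $1$ gives a path from $\lambda$ to $\pi_z$.

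By \cite[Th\'eor\`eme 1]{Ban97}, the character $\chi=\sum_a u_{aa}$ is a circular element with $h(\chi^*\chi)=1$. Consequently $\|\lambda(\chi)\|=2$ and $\|\lambda(\chi+\chi^*)\|=2\sqrt2$. Choose a unit vector $\xi$ with $c=\|\lambda(\chi)\xi\|>\sqrt2$, and a unitary $z$ with $z\lambda(\chi)\xi=c\xi$. Then $\langle\pi_z(\chi+\chi^*)\xi,\xi\rangle=2c>2\sqrt2$, so $\pi_z$ is not tempered.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr.path} tests $X$ only against sequences of monomorphisms. So $\cstarqg$ is not even locally $\aleph_0$-generated with respect to monomorphisms, in contrast with Proposition~\ref{pr.gen}.

For $H=\CC F_2$ these sequences consist of completions of $\CC F_2$. The arguments of Sections~\ref{se.pres} and~\ref{se.not} therefore apply within any full subcategory that contains these completions and is closed under colimits and under domains of embeddings. Each such subcategory is locally $\aleph_1$-presentable and not locally finitely presentable. Examples are the cocommutative objects and the objects of Kac type, with $0$ included.
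\end{remark}

\subsection{Products and sequential colimits}

The second obstruction adapts the use of property (T) to produce non-exactness of the minimal tensor product, as in \cite{Was91}. The link with categorical products is that $A\otimes B$ is a $C^*$-algebraic retract of $A\times B$ when both counits are continuous.

\begin{proof}[Proof of Theorem~\ref{th.not}(b)]
Let $\Gamma=SL_3(\ZZ)$, which has property (T) \cite{BHV08}, and put $B=C^*(\Gamma)$. Write $\Gamma(m)$ for the principal congruence subgroup of level $m$. For $j\ge1$ let $\cR_j$ be the class of finite-dimensional unitary representations that are trivial on some $\Gamma(m)$ with $m$ coprime to $j!$.

These classes decrease, are closed under tensor products, and contain the trivial representation. By Lemma~\ref{le.tensor} they define a sequence $A_1\to A_2\to\cdots$ of quotients of $C^*(\Gamma)$ in $\cstarqg$. Let $A_\infty$ be its colimit. The counit is continuous on $A_j$ for all $j\le\infty$.

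Let $p_{\mathrm{diag}}\in C^*(\Gamma\times\Gamma)$ be the image of $p_\Gamma$ under the diagonal embedding, and consider the projection
\[
q=p_{\mathrm{diag}}-p_{\Gamma\times\Gamma}.
\]
For $j\le\infty$, let $\theta_j:C^*(\Gamma\times\Gamma)\to A_j\otimes B$ be given by $(g,g')\mapsto g\otimes g'$.

\emph{Step 1: $\theta_j(q)\neq0$ for finite $j$.} Take a prime $\ell>j$ and a non-trivial irreducible representation $\tau$ of $\Gamma/\Gamma(\ell)$. The representation $(g,g')\mapsto\tau(g)\otimes\overline\tau(g')$ factors through $\theta_j$. It has a non-zero vector fixed by the diagonal, and none fixed by $\Gamma\times\Gamma$.

\emph{Step 2: $\theta_\infty(q)=0$.} Let $\tau$ be irreducible and finite-dimensional, and suppose $p_\tau$ has non-zero image in every $A_j$. Then $\tau\in\cR_j$ for all $j$. So $\tau$ is trivial on some $\Gamma(m)$ and, taking $j=m$, on some $\Gamma(m')$ with $m'$ coprime to $m$. An elementary matrix $e$ satisfies $e^m\in\Gamma(m)$ and $e^{m'}\in\Gamma(m')$, so $\tau(e)=1$. The elementary matrices generate $\Gamma$, and hence $\tau$ is trivial.

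It follows that $\Gamma$ acts trivially on $\rho_{\mathrm{fin}}$, where $\rho$ is a faithful representation of $A_\infty$. Consider the faithful representation $\rho\otimes\omega$ of $A_\infty\otimes B$. By (K2), a vector fixed by the diagonal is also fixed by $\Gamma\times1$, and therefore by $\Gamma\times\Gamma$. This proves Step 2.

\emph{Step 3: passing to products.} For $j\le\infty$ let $P_j=A_j\times B$, with projections $a_j$ and $b_j$. The two coordinate maps $\Gamma\times\Gamma\to\Gamma$ induce compatible arrows $\varphi_j:C^*(\Gamma\times\Gamma)\to P_j$. Evaluating on group elements gives
\[
(a_j\otimes b_j)\circ\Delta\circ\varphi_j=\theta_j.
\]
By Step 1, $\varphi_j(q)$ is a non-zero projection for every finite $j$. By \eqref{eq.norm} these projections define an element of norm one in $\varinjlim P_j$, whose image in $P_\infty$ is $\varphi_\infty(q)$.

On the other hand, $A_\infty\otimes B$ is an object of $\cstarqg$ and $\theta_\infty$ is an arrow, by Lemma~\ref{le.tensor}. The arrows $\id\otimes\varepsilon$ and $\varepsilon\otimes\id$ induce $\psi:A_\infty\otimes B\to P_\infty$. Composing with $a_\infty$ and $b_\infty$ shows that $\psi\theta_\infty=\varphi_\infty$. By Step 2 we get $\varphi_\infty(q)=0$, so $\varinjlim P_j\to P_\infty$ is not injective.
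\end{proof}

\begin{remark}
Steps 1 and 2 show equally that the image of $q$ is non-zero in each $A_j\otimes A_j$ and zero in $A_\infty\otimes A_\infty$. So the tensor square lemma of \cite[\S2]{Chi15} has no $C^*$-algebraic analogue, even for diagrams of compact quantum groups with continuous counit.

Part (b) also shows that no functor from $\cstarqg$ to a locally finitely presentable category can reflect isomorphisms while preserving binary products and sequential colimits.
\end{remark}

\section{Finitely presentable objects}\label{se.fp}

Theorem~\ref{th.not} might suggest that the non-zero finitely presentable objects are all universal. The next result describes them and shows that this is false. We call a CQG algebra \emph{finitely presented} if it is so as a $*$-algebra. A unitary representation is \emph{weakly mixing} if it has no non-zero finite-dimensional subrepresentation.

\begin{theorem}\label{th.fp}
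\leavevmode
\begin{enumerate}
\item Up to isomorphism, the finitely presentable objects of $\cstarqg$ are exactly the objects $A_u(Q)_\nu$ with $\nu$ a compact quantum seminorm.
\item The object $\univ(H)$ is finitely presentable if and only if $H$ is finitely presented.
\item Let $A\neq0$, and suppose the $C^*$-algebra $\red(\alg A)$ is exact. Then $A$ is finitely presentable if and only if $\alg(A)$ is finitely presented and the norm of $A$ is a compact quantum seminorm on it.
\item Let $\Gamma$ be an infinite, finitely presented group with property (T). The completion of $\CC\Gamma$ with respect to all weakly mixing representations is a finitely presentable object which is not universal.
\end{enumerate}
\end{theorem}

The use of property (T) to construct exotic quantum group norms, as in (d), goes back to Kyed and So\l tan \cite[\S9]{KS12}. Our contribution there is finite presentability. We first need an algebraic approximation lemma.

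\begin{lemma}\label{le.approx}
Every surjection $K=A_u(Q)\to H$ in $\cqg$ factors through a sequence of surjections $K\to K_1\to K_2\to\cdots$ between finitely presented CQG algebras, with colimit $H$.
\end{lemma}
\begin{proof}
Let $N$ be the kernel, and write $K$ as an increasing union of finite-dimensional $*$-closed subcoalgebras $C_k$. The space $N\cap C_k$ is the kernel of a coalgebra map on $C_k$, so it is a coideal. It is also stable under $*$ and $S$. It therefore generates a finitely generated Hopf $*$-ideal $N_k$, and $\bigcup N_k=N$. Take $K_k=K/N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.fp}]
(a) A finitely presentable object is $\aleph_0$-small by Proposition~\ref{pr.gen}, so it has the form $A_u(Q)_\nu$ by (P5). Now apply Lemma~\ref{le.algpres} and Proposition~\ref{pr.crit}.

(b) The universal norm dominates every $C^*$-seminorm, so it is compact. This gives one direction. Conversely, let $\univ(H)$ be finitely presentable. Then $H$ is finitely generated, so $H=\varinjlim K_k$ as in Lemma~\ref{le.approx}. Since $\univ$ is fully faithful and preserves colimits, $\id_H$ factors through some $K_k$. A retract of a finitely presented $*$-algebra is finitely presented.

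(c) By Lemma~\ref{le.algpres} and Proposition~\ref{pr.crit}, we only have to show that $H=\alg(A)$ is finitely presented when $A$ is finitely presentable. By (a), $A=K_\nu$ with $K=A_u(Q)$ and $\nu$ compact. Choose $K_k$ as in Lemma~\ref{le.approx}. Let $\lambda_k,\omega_k$ be the regular and universal representations of $K_k$, and $\lambda,\omega$ those of $H$. We regard all of them as representations of $K$, and put
\[
\nu_k(x)=\max\Big(\nu(x),\ \sup_{l\ge k}\|\lambda_l(x)\|\Big).
\]
If $\sigma$ factors through $K_l$, then $\lambda_l\tp\sigma\preceq\lambda_l$ and $\sigma\tp\lambda_l\preceq\lambda_l$. This applies to every $\sigma\preceq\nu$, and to $\sigma=\lambda_{l'}$ with $l'\ge l$. So the $\nu_k$ are quantum seminorms by Lemma~\ref{le.tensor}.

The same lemma gives, for $l\ge k$ and $x\in K$,
\[
\|\lambda_l(x)\|=\|(\lambda_l\tp\lambda)(x)\|\le\|(\omega_k\tp\lambda)(x)\|.
\]
Let $J_k$ and $J$ be the kernels of the maps from $\univ(K)$ to $\univ(K_k)$ and $\univ(H)$, so that $J=\overline{\bigcup J_k}$. Put $R=\red(H)$. By exactness, the kernel of $\univ(K)\otimes R\to\univ(H)\otimes R$ is $J\otimes R=\overline{\bigcup J_k\otimes R}$. Therefore
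\[
\lim_k\|(\omega_k\tp\lambda)(x)\|=\|(\omega\tp\lambda)(x)\|=\|\lambda(x)\|\le\nu(x).
\]
It follows that $\inf\nu_k=\nu$, and compactness gives $\lambda_k\preceq\nu$ for some $k$. As $\lambda_k$ is faithful on $K_k$, the surjection $K_k\to H$ is injective.

(d) Let $\nu$ be the seminorm in question. If $\rho\tp\sigma$ contains a finite-dimensional representation $\tau$, then $\rho\tp(\sigma\tp\overline\tau)$ has a non-zero invariant vector, so $\rho$ is not weakly mixing by (K2). The weakly mixing representations are thus closed under tensor products. They include $\lambda$, because $\Gamma$ is infinite. Hence $\nu$ is a quantum norm.

Every $C^*$-seminorm on $\CC\Gamma$ extends continuously to $C^*(\Gamma)$. We have $\nu(p_\Gamma)=0$, so $\nu$ is not the universal norm.

It remains to show that $\nu$ is compact. Let $(\nu_j)$ be a decreasing net of quantum seminorms with $\inf\nu_j\le\nu$. The inequality persists on $C^*(\Gamma)$, since all these seminorms are dominated by the universal norm. Each $\nu_j(p_\Gamma)$ is $0$ or $1$, so $\nu_j(p_\Gamma)=0$ for some $j$.

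Suppose $\tau\preceq\nu_j$ has finite dimension $d$. The abelianization of $\Gamma$ is finite, say of order $m$. Then the $dm$-th tensor power of $\tau$ is dominated by $\nu_j$ and contains the trivial representation $(\det\tau)^m$. This contradicts $\nu_j(p_\Gamma)=0$. A faithful representation of $(\CC\Gamma)_{\nu_j}$ is therefore weakly mixing, unless $\nu_j=0$. In either case $\nu_j\le\nu$.
\end{proof}

We do not know whether the exactness hypothesis in (c) can be removed. The description in (a) does not require it.

\begin{corollary}
The category $\cP$ is locally finitely presentable. It contains $\cqg$, embedded by $\univ$, as well as non-zero objects that are not universal.
\end{corollary}
\begin{proof}
The category $\cP$ is cocomplete. The finitely presentable objects of $\cstarqg$ form a set up to isomorphism, and they remain finitely presentable in $\cP$. Their closure under colimits is $\cP$, so they form a strong generator there, and \cite[1.11]{AR94} applies.

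Every CQG algebra is a directed union of finitely generated ones. So $\cP$ contains all universal objects, by Lemma~\ref{le.approx} and Theorem~\ref{th.fp}(b). For the last claim, apply Theorem~\ref{th.fp}(d) to $SL_3(\ZZ)$.
\end{proof}

\section{Monadicity}\label{se.mon}

Compact groups are monadic over compact spaces and over sets. To state the quantum versions, let $U:\cstarqg\to\cstar$ be the forgetful functor, and let $T$ be any of the following:
\begin{itemize}
\item the identity functor of $\cstar$;
\item the inclusion $\cstar\to\cstar_0$, where $\cstar_0$ consists of possibly non-unital $C^*$-algebras and non-degenerate maps into multiplier algebras;
\item the functor $\cstar\to\wstar$, $A\mapsto A^{**}$, to von Neumann algebras and normal morphisms.
\end{itemize}
The three targets are dual to compact quantum spaces, locally compact quantum spaces and quantum collections, respectively. The functors $U$ and $T$ are left adjoints \cite[\S4.2]{Chi15}. They also reflect isomorphisms; for the bidual this follows from the Hahn--Banach theorem.

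\begin{theorem}\label{th.mon}
For each of the three choices of $T$:
\begin{enumerate}
\item the functor $T\circ U\circ\univ$, defined on $\cqg$, is comonadic;
\item the functor $T\circ U$, defined on $\cstarqg$, is not comonadic.
\end{enumerate}
\end{theorem}

We use Beck's criteria in dual form \cite[\S\S3.3, 3.5]{BW05}. A pair of arrows $f,g$ is \emph{coreflexive} if the two have a common left inverse. An arrow $e$ is a \emph{split equalizer} of $f,g$ if there are arrows $s,t$ with
\begin{equation}\label{eq.split}
fe=ge,\qquad se=\id,\qquad tf=\id,\qquad tg=es.
\end{equation}
A left adjoint that reflects isomorphisms is comonadic provided its domain has equalizers of coreflexive pairs and it preserves them. Conversely, a comonadic functor preserves the equalizer of any pair whose image has a split equalizer.

For an inclusion $L\subseteq H$ of CQG algebras, let $E_L:H\to L$ be the projection that kills the simple subcoalgebras not contained in $L$. The positivity of this expectation is due to Chirvasitu \cite[\S3]{Chi14}. We give a proof of the form we need, which involves the universal norms of both algebras.

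\begin{lemma}\label{le.exp}
The map $E=E_L$ extends to a contraction $\univ(H)\to\univ(L)$.
\end{lemma}
\begin{proof}
By (P2), $\ker E=\{x:h(Lx)=0\}=\{x:h(xL)=0\}$. So $E$ is a $*$-preserving $L$-bimodule map with $hE=h$. Since $L$ and $\ker E$ are subcoalgebras, we also have $E=(\varepsilon E\otimes\id)\Delta$.

Let $u\in M_n(H)$ be a unitary coefficient matrix, and let $C$ be the span of its entries. Define right $L$-module maps $\theta:L^{n^2}\to H$ and $\theta':H\to L^{n^2}$ by
\[
\theta(\xi)=\sum_{i,j}u_{ij}\xi_{ij},\qquad\theta'(y)=\big(E(u_{ij}^*y)\big)_{i,j}.
\]
The unitarity of $u$ gives
\[
\theta\theta'(u_{ab})=\sum_{i,j,k,c}\varepsilon E(u_{ik}^*u_{ac})\,u_{ij}u_{kj}^*u_{cb}=\sum_{i,c}\varepsilon E(u_{ii}^*u_{ac})\,u_{cb}.
\]
Thus $\theta\theta'$ preserves the finite-dimensional space $C$. For some non-zero polynomial $p$, the operator $p(\theta\theta')$ then vanishes on $C$, and hence on the image $CL$ of $\theta$.

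The operator $\theta'\theta$ is multiplication by the self-adjoint matrix $G=(E(u_{ij}^*u_{ab}))\in M_{n^2}(L)$, and $Gp(G)=\theta'p(\theta\theta')\theta=0$. So $G$ has finite spectrum in $M_{n^2}(\univ L)$, and its spectral projections are polynomials in $G$. Each spectral value $\alpha$ therefore has a non-zero eigenvector $\xi\in L^{n^2}$. From
\[
\alpha\,h(\xi^*\xi)=h(\xi^*G\xi)=h(\theta(\xi)^*\theta(\xi))\ge0
\]
we obtain $\alpha\ge0$, so $G\ge0$. Every $x\in H$ lies in some such $C$, and hence $E(x^*x)\ge0$ in $\univ(L)$.

The form $\langle x,y\rangle=E(x^*y)$ now gives, after completion, a Hilbert $\univ(L)$-module. Left multiplication by an entry of a unitary matrix over $H$ is contractive, because $\sum_i\langle u_{ij}y,u_{ij}y\rangle=\langle y,y\rangle$. So $H$ acts by adjointable operators, and the action extends to $\univ(H)$. The identity $E(x)=\langle1,x\cdot1\rangle$ finishes the proof.
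\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.mon}(a)]
The functor is a left adjoint and reflects isomorphisms, since this is true of each factor. Let $f,g:H\to K$ be arrows of $\cqg$ with a common left inverse $r$, and put
\[
L=\{x\in H:f(x)=g(x)\}.
\]
If $g(x)=f(y)$, then applying $r$ gives $x=y$. Hence $g$ maps $L$ bijectively onto $f(H)\cap g(H)$, which is a CQG subalgebra of $g(H)$. It follows that $L$ is a CQG subalgebra of $H$, and that its inclusion $e$ is the equalizer of $f$ and $g$ in $\cqg$.

Set $s=E_L$ and $t=f^{-1}E_{f(H)}$. For a simple subcoalgebra $D\subseteq H$, the simple subcoalgebra $g(D)$ lies in $f(H)$ exactly when $D\subseteq L$. So $tg$ is the identity on $D$ if $D\subseteq L$, and zero on $D$ otherwise. That is, $tg=es$. The other identities in \eqref{eq.split} are clear.

By Lemma~\ref{le.exp}, $s$ and $t$ extend to bounded linear maps between the universal completions. Thus
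\[
\univ(L)\longrightarrow\univ(H)\rightrightarrows\univ(K)
\]
is a split equalizer of Banach spaces, and so is its bidual. In each of the two diagrams the first map is injective, and its image is the set where the other two maps agree. They are therefore equalizers in $\cstar$ and in $\wstar$, respectively.

Finally, a $*$-homomorphism into a unital $C^*$-algebra is non-degenerate exactly when its image contains $1$. So equalizers in $\cstar$ remain equalizers in $\cstar_0$. Beck's criterion now applies in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.mon}(b)]
For $n=1,2$, let $\Gamma_n=F^{(0)}*\cdots*F^{(n)}$ be a free product of copies of $F_2$. Consider the unitary representations of $\Gamma_n$ that are tempered on $F^{(0)}$, and are either tempered on each remaining factor or trivial on each remaining factor. This class contains the regular representation, and by Fell absorption it is closed under tensor products. It therefore defines an object $A_n\in\cstarqg$ with $\alg(A_n)=\CC\Gamma_n$.

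Let $R=C^*_r(F_2)$, and let $R^{*k}$ be the coproduct of $k$ copies of $R$ in $\cstar$. By construction, $A_n$ is a subalgebra of $R^{*(n+1)}\oplus R$ that surjects onto both summands. Let $m$ be the average of the generators of $F^{(1)}$ and their inverses. It has norm $\sqrt3/2$ in the first summand and equals $1$ in the second, so $m^k\to(0,1)$. Hence
\[
A_n=R^{*(n+1)}\oplus R.
\]

We define $C^*$-morphisms
\[
R\oplus R\xrightarrow{\ e\ }A_1,\qquad A_1\xrightarrow{\ f,g\ }A_2,\qquad A_1\xrightarrow{\ s\ }R\oplus R,\qquad A_2\xrightarrow{\ t\ }A_1.
\]
Each is the identity on the second summand. On the first summand, each sends copies of $R$ identically to copies of $R$, as follows:
\[
\begin{gathered}
e:0\mapsto0,\qquad f:(0,1)\mapsto(0,1),\qquad g:(0,1)\mapsto(0,2),\\
s:(0,1)\mapsto(0,0),\qquad t:(0,1,2)\mapsto(0,1,0).
\end{gathered}
\]
The identities \eqref{eq.split} hold, so $e$ is a split equalizer of $f$ and $g$ in $\cstar$. The maps $f$ and $g$ are induced by group homomorphisms $\Gamma_1\to\Gamma_2$, so they are arrows of $\cstarqg$.

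Let $Z\to A_1$ be their equalizer in $\cstarqg$. It maps $\alg(Z)$ into
\[
\{x\in\CC\Gamma_1:f(x)=g(x)\}=\CC F^{(0)}.
\]
Its image therefore lies in the closure of $\CC F^{(0)}$, which is $\{e(x,x):x\in R\}$. So the comparison map $U(Z)\to R\oplus R$ is not onto.

Since $T$ preserves split equalizers and reflects isomorphisms, $T\circ U$ does not preserve the equalizer of $f$ and $g$, although their images have a split equalizer. Hence $T\circ U$ is not comonadic.
\end{proof}

\end{document}
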